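\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{The yrast line of a trapped Bose gas to second order in the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ repulsive bosons in a harmonic trap with angular momentum
$2\le L\le N$, whose lowest energy is known to be linear in $L$ to first order
in the interaction. We obtain the second-order term exactly for every $N$ and
$L$, and prove that the remainder is of third order in the scattering length.
The departure from linearity is given by a rational recursion in $L$. It
removes the degeneracy at the first critical frequency and makes the ground
state jump from $L=0$ to $L=N$ for every $N\ge3$. For many atoms it reduces to
a single term proportional to $-(NL)^{3/2}$, which for soft potentials we
establish with an error bound uniform in $N$.
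\end{abstract}

\maketitle

Quantized vortices have been seen in trapped atomic condensates with two
components \cite{JILA} and with one \cite{Madison}, and the entry of the first
vortex is a basic problem in the theory of rotating gases \cite{Cooper}. For
weak interactions \cite{Wilkin,Butts,Mottelson} it is governed by the yrast
line, i.e., by the lowest energy $E_{L,N}$ of $N$ atoms with angular momentum
$L$.

To first order in the interaction this line is known for $2\le L\le N$. Bertsch
and Papenbrock \cite{BP} found numerically that it is straight, and Jackson and
Kavoulakis \cite{JK} derived their formula as an exact eigenvalue. The
eigenfunction was established in Refs.~\cite{SW,PB}, and Hussein and Vorov
\cite{HV} proved that it is the lowest state. Lewin and Seiringer \cite{LS}
justified the first-order model for short-range potentials. A straight line,
however, leaves the states $L=0,2,3,\dots,N$ degenerate at the critical
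frequency of rotation. Which of them actually occur is decided at second order,
where the results known to us are partial. Linn and Fetter \cite{LF} obtained
the critical frequency and the precession frequency of a centered vortex from
the Gross-Pitaevskii equation. Kavoulakis \cite{K}, dropping terms of relative
order $1/N$, expanded the second-order energy in powers of $l=L/N$ as far as
$l^{3/2}$. The mean-field picture of a barrier between the vortex-free state
and the vortex goes back to these works. At finite $N$, Johnson {\it et al.}
\cite{Johnson} solved the case $L=0$, and Morris and Feder \cite{MF} studied
higher Landau levels by numerical diagonalization.

In this paper we determine the whole line to second order, with no mean-field
approximation and no expansion in $l$ or $1/N$. The result is
Eq.~(\ref{main}), with the constants (\ref{const}) and the recursion
(\ref{rec}); its counterpart uniform in $N$ is Eq.~(\ref{uniform}). In
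oscillator units the hamiltonian is
\begin{equation}
H=\sum_i\tfrac12(-\nabla_i^2+r_i^2)+V,\qquad
V=\sum_{i<j}v(|{\bf r}_i-{\bf r}_j|).
\end{equation}
The contact interaction stands for a potential $v(r)=a^{-2}u(r/a)$, where
$u\ge0$ is bounded, has finite range and has unit scattering length. Thus $v$
has scattering length $a$, and we set $g=(2/\pi)^{1/2}a$. Until we turn to
large systems, $N\ge3$ is fixed, $a\to0$, and error terms may depend on $N$,
$L$ and $u$.

Let $b_\pm$ and $b_0$ annihilate the circular and axial quanta of one atom, so
that its complex coordinate in the plane of rotation is $z=b_+^\dagger+b_-$. At
angular momentum $L$,
\begin{gather}
H=\tfrac32N+L+K+V,\nonumber\\
K=\sum_ih_i,\qquad h=2b_-^\dagger b_-+b_0^\dagger b_0 .
\end{gather}
The kernel of $h$ is the lowest Landau level (LLL), and its other eigenvalues
are at least $1$. We write $P_i$ for the LLL projector of atom $i$ and
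$P=\prod_iP_i$. The symbol $R$ denotes the inverse of $K$ (or $h$) away from
its kernel, with $R=0$ on the kernel. An LLL state is a symmetric polynomial in
the $z_i$ times a Gaussian, which we omit. Scalar products are then averages
over independent standard complex Gaussian variables $z_i$.

We first recall the first-order argument \cite{HV,LS}. In the LLL a pair has an
even relative angular momentum $m_{ij}$, and
\begin{equation}
\sum_{i<j}m_{ij}=\tfrac12N\Lambda ,
\label{sum}
\end{equation}
where $\Lambda\le L$ is the angular momentum about the center of mass. If a
pair with relative angular momentum $m$ has energy $V_m$, then
\begin{equation}
\sum_{i<j}V_{m_{ij}}=\binom N2V_0-\frac N4(V_0-V_2)\Lambda
+\sum_{i<j}D_{m_{ij}},
\label{first}
\end{equation}
with $D_m=V_m-V_0+m(V_0-V_2)/2$. Here $D_0=D_2=0$. For the contact force
$V_m=g\delta_{m0}$, so that $D_m>0$ for $m\ge4$. The energy therefore lies on
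or above a straight line in $L$. Equality requires a translation-invariant
polynomial annihilated by every $(\partial_i-\partial_j)^3$. Such a polynomial
is
\begin{equation}
\Psi_L=e_L(z_1-Z,\dots,z_N-Z),\qquad L=0,2,\dots,N,
\end{equation}
where $e_L$ is the elementary symmetric polynomial and $Z=\sum_iz_i/N$.

We need to know that there are no other solutions, even for $L>N$.
(Nondegeneracy for $L\le N$ is stated in Ref.~\cite{HV}.) Put
$s_k=\sum_i\partial_i^k$. A symmetric polynomial $\Psi$ of degree $L$ is fixed
by the numbers $s_{k_1}s_{k_2}\cdots\Psi$ with $\sum k_i=L$. On a solution
$s_1=0$, and expanding $\sum_{ij}\partial_i^k(\partial_i-\partial_j)^3=0$ and
$\sum_{ij}(\partial_i-\partial_j)^6=0$ gives
\begin{equation}
Ns_{k+3}=s_ks_3-3s_{k+1}s_2,\qquad Ns_3^2=-4s_2^3 .
\end{equation}
Every product thus reduces to a multiple of $s_2^j$ or $s_2^js_3$. The numbers
$N(1-k)$ obey the same relations as the $s_k$. Hence
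$s_{k_1}s_{k_2}\cdots\Psi=C\prod_iN(1-k_i)$ with a single constant $C$, which
proves uniqueness. Now $e_{N+1}(\partial)$ and $e_{N+2}(\partial)$ vanish
identically. When expressed through the $s_k$ and evaluated at $s_k=N(1-k)$,
they become the coefficients of $\tau^{N+1}$ and $\tau^{N+2}$ in
$(1+\tau)^Ne^{-N\tau/(1+\tau)}$. These are $(-N)^{N+1}/(N+1)!$ and
$-(2N+2)/(N+2)$ times that number, and neither is zero. Multiplying one of them
by a power of $s_2$ shows that $C=0$ for every $L>N$.

We now eliminate the higher Landau levels. Since $v$ is not small, we begin
with the two-body problem in the coordinate
$\bm\rho=({\bf r}_1-{\bf r}_2)/\sqrt2$. Let $\phi_0$ be the oscillator ground
state. Let $t$ be the minimum of $\langle\phi_0+\eta|h+v|\phi_0+\eta\rangle$
over radial functions $\eta\perp\phi_0$. The minimizer satisfies
\begin{equation}
(h+v)(\phi_0+\eta)=t\phi_0,\quad \eta=-R\sigma,\quad
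\sigma=v(\phi_0+\eta),
\label{two}
\end{equation}
so that
\[
t=\langle\phi_0|\sigma\rangle
=\langle\phi_0|v^{1/2}(1+v^{1/2}Rv^{1/2})^{-1}v^{1/2}|\phi_0\rangle .
\]
Integrating the oscillator heat kernel over time shows that, within the range
of $v$, $R$ acts on radial functions with the kernel
\[
\frac1{2\pi|\bm\rho-\bm\rho'|}-(1-\ln2)\phi_0(0)^2+O(a).
\]
The first term alone gives $t=g+O(a^3)$, by the definition of the scattering
length. Including the second reproduces the known two-body shift \cite{Busch},
\begin{equation}
t=g+(1-\ln2)g^2+O(a^3).
\label{t}
\end{equation}
The Schwarz inequality gives $\int|\sigma|\le(t\int v)^{1/2}=O(a)$. Since the
kernel of $R$ is square integrable in one variable, $\|\eta\|=O(a)$ as well.

Label the pairs by $\alpha,\beta$. Let $\Pi^\alpha_m$ project the relative
motion of a pair onto the LLL state $m$, and let
$\eta_\alpha=|\eta\rangle\langle\phi_0|$ and
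$\sigma_\alpha=|\sigma\rangle\langle\phi_0|$ act on $\bm\rho_\alpha$. The LLL
states $\Phi$ of given $L$ form a finite-dimensional space. We dress them as
$\tilde\Phi=\Phi+\sum_\alpha\eta_\alpha\Phi$, for which $P\tilde\Phi=\Phi$.
Equation~(\ref{two}) gives exactly
\begin{gather}
(K+V)\tilde\Phi=\sum_\alpha\big(t\,\Pi_0^\alpha\Phi+v_\alpha\Xi_\alpha\big),
\label{dress}\\
\Xi_\alpha=(1-\Pi_0^\alpha)\Phi+\sum_{\beta\ne\alpha}\eta_\beta\Phi .\nonumber
\end{gather}
Here $\|v_\alpha^{1/2}\Xi_\alpha\|^2=O(a^3)\|\Phi\|^2$. Indeed, the first term
of $\Xi_\alpha$ vanishes quadratically at $\bm\rho_\alpha=0$. Each of the others
is $\eta(\bm\rho_\beta)$ times a polynomial and a Gaussian in the remaining
coordinates. Integrating $v_\alpha$ at fixed $\bm\rho_\beta$ gives $O(a)$, and
the integral over $\bm\rho_\beta$ gives $\|\eta\|^2=O(a^2)$.

Any state with angular momentum $L$ can be written as $\Psi=\tilde\Phi+\chi$
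with $P\chi=0$. Using Eq.~(\ref{dress}) in the cross term, completing the
square with $\langle\chi|V|\chi\rangle$, and using $K\ge1-P$, we find
\[
\langle\Psi|K+V|\Psi\rangle\ge\langle\tilde\Phi|K+V|\tilde\Phi\rangle
-O(a^3)\|\Phi\|^2+\|\chi\|^2 .
\]
Moreover $\|\Phi\|^2\le\|\Psi\|^2\le[1+O(a^2)]\|\Phi\|^2+2\|\chi\|^2$, and the
energies of interest are $O(a)$. By the min-max principle, the low eigenvalues
of $K+V$ agree to within $O(a^3)$ with those of the quadratic form
$\Phi\mapsto\langle\tilde\Phi|K+V|\tilde\Phi\rangle$.

To evaluate this form we use Eq.~(\ref{dress}) once more, with
$\tilde\Phi=(\Pi_0^\alpha+\eta_\alpha)\Phi+\Xi_\alpha$. Up to $O(a^3)$ it equals
\[
t\sum_\alpha\langle\Phi|\Pi_0^\alpha|\Phi\rangle
-\sum_{\alpha\ne\beta}\langle\sigma_\alpha\Phi|R|\sigma_\beta\Phi\rangle .
\]
Disjoint pairs do not contribute, because $R\sigma_\beta\Phi$ is orthogonal to
the LLL in $\bm\rho_\beta$ while $\sigma_\alpha\Phi$ lies in it. For the pairs
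$12$ and $13$, atom 3 is in the LLL on the left and atom 2 on the right. The
matrix element is therefore
$\langle P_2\sigma_{12}\Phi|R|P_3\sigma_{13}\Phi\rangle$. The kernel of $P_3$ is
smooth, $\Phi$ has Gaussian decay, and $\sigma$ has range $O(a)$ with
$\int|\sigma|=O(a)$. We may thus replace $\sigma$ by a delta function of the
same weight, and in norm
\[
P_3\sigma_{13}\Phi=4\pi a\,P_3\,\delta({\bf r}_1-{\bf r}_3)\Phi+O(a^2).
\]
The low spectrum is therefore given, with error $O(a^3)$, by the LLL operator
\begin{gather}
H_{\rm eff}=t\sum_\alpha\Pi_0^\alpha+\sum_{i<j<k}w_{ijk},\label{heff}\\
w_{123}=-\sum_{\rm perm}Pv_{12}Rv_{13}P .\nonumber
\end{gather}
The last sum runs over the six permutations of $1,2,3$, and in it
$v=4\pi a\,\delta({\bf r})$. The same three-body term is familiar from Landau
level mixing for electrons \cite{mixing}. The first term of $H_{\rm eff}$ has a
gap of order $a$ above $\Psi_L$, and the second is $O(a^2)$. To order $a^2$ we
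need only the expectation value in $\Psi_L$.

This expectation value involves just three numbers. The operator $w_{123}$ acts
on the relative motion of three atoms and conserves their internal angular
momentum $J$. Let $\zeta_i$ be their coordinates relative to their own center
of mass, and put $\tilde e_k=e_k(\zeta_1,\zeta_2,\zeta_3)$. The only symmetric
states with $J\le3$ are $1$, $\tilde e_2$ and $\tilde e_3$, and
$\|\tilde e_3\|^2=4/9$ [see Eq.~(\ref{wick}) below]. The identity
\begin{multline}
\prod_{i=1}^3[1+\tau(\zeta_i+Y)]\\
=(1+\tau Y)^3+\tau^2(1+\tau Y)\tilde e_2+\tau^3\tilde e_3
\label{split}
\end{multline}
shows that no others occur in $\Psi_L$.

The same is true of the product state $\psi^{\otimes3}$ with
$\psi=(\sqrt{1-x}+\sqrt x\,z)\varphi_0$, where $\varphi_0$ is the one-atom
ground state and $0\le x\le1$. We use it to find the three eigenvalues. If $Q$
projects onto $J=3$, this state has $\langle Q\rangle=4x^3/9$ and
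$\langle J\rangle=2x^2$. It also has
$\langle w_{123}\rangle=-6\langle F|R|F\rangle$, where $F=(v*|\psi|^2)\psi$ and
$*$ denotes convolution. Writing $\langle F|R|F\rangle=A_0+A_2x^2+A_3x^3$, we
conclude that
\begin{equation}
w_{123}=-6\big(A_0+\tfrac12A_2J+\tfrac94A_3Q\big)\quad\text{for }J\le3 .
\label{w}
\end{equation}

For later use we calculate the $A_k$ for potentials with
$v*\varphi_0^2*\varphi_0^2=e^{-\xi r^2}$ and $0<\xi\le1/2$. The contact force
is $g$ times the case $\xi=1/2$. A function $f({\bf r})$ is, as an operator,
the normal-ordered form of $f*\varphi_0^2$. Hence $F={:}G{:}\,\psi$ with
\[
G=\big[1+x\,\partial\bar\partial-\sqrt{x(1-x)}\,(\partial+\bar\partial)\big]
e^{-\xi r^2},
\]
where $\partial=\partial/\partial z$. Consider the state with $n$ quanta $b_-$
and $k$ quanta $b_+$. Its planar matrix elements with $\varphi_0$ and
$z\varphi_0$ are, respectively,
\[
\frac{\partial^k\bar\partial^nG(0)}{\sqrt{n!k!}},\qquad
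\frac{(\partial^k\bar\partial^{n+1}+k\,\partial^{k-1}\bar\partial^n)G(0)}
{\sqrt{n!k!}} .
\]
The axial motion supplies a factor $(-\xi)^j\gamma_j^{1/2}$ for $2j$ quanta,
with $\gamma_j=4^{-j}\binom{2j}j$. At the origin
$(\partial\bar\partial)^ne^{-\xi|z|^2}=n!(-\xi)^n$. With $\delta=\xi(1-\xi)$,
the nonzero components of $F$ are therefore $(-\xi)^{n+j}\gamma_j^{1/2}$ times
\begin{align*}
&-(1-x)\sqrt{nx} &&(k=n-1),\\
&\sqrt{1-x}\,(1-nx) &&(k=n),\\
&\sqrt{(n+1)x}\,[1-(n+2)x\delta] &&(k=n+1),\\
&\sqrt{(1-x)(n+1)(n+2)}\;x\delta &&(k=n+2).
\end{align*}
Allowing different parameters $\xi$ and $\xi'$ in the bra and the ket, and
summing over $k$, we obtain
\begin{equation}
A_k=\sum_{(n,j)\ne(0,0)}\frac{\gamma_j(\xi\xi')^{n+j}}{2(n+j)}\,f_k(n),
\label{Ak}
\end{equation}
where $f_0=1$ and
\begin{align*}
f_2&=n^2-(n+1)(n+2)(\delta+\delta'-\delta\delta'),\\
f_3&=(n+1)^2(n+2)\,\delta\delta'-n(n-1).
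\end{align*}
The coefficient $A_3$ is always positive. To see this, compare the positive
part of the term $n\ge1$ with the negative part of the term $n+1$, which has a
larger denominator. Since $\delta\delta'\ge\xi\xi'/4$, their ratio exceeds
$(n+1)(n+2)/4n>1$.

For the contact force we write $1/(n+j)$ as an integral and define
\[
T_k=\frac12\int_0^{1/4}\big[(1-q)^{-k-1/2}-1\big]\frac{dq}q .
\]
The three sums are then $T_1$, $\frac98T_3-3T_2+T_1$ and
$\frac38T_4-\frac94T_3+4T_2-2T_1$. Since
$T_{k+1}-T_k=[(4/3)^{k+1/2}-1]/(2k+1)$, this gives
\begin{align}
A_0&=\Big(\frac2{\sqrt3}-1-\ln\frac{2+\sqrt3}4\Big)g^2\approx0.2240\,g^2,
\nonumber\\
A_2&=\Big(\frac25-\frac{13}{15\sqrt3}\Big)g^2-\frac78A_0\approx-0.2964\,g^2,
\label{const}\\
A_3&=\Big(\frac{17}{21\sqrt3}-\frac{65}{168}\Big)g^2+\frac18A_0
\approx0.1085\,g^2 .\nonumber
\end{align}

In $\Psi_L$ the sum rule (\ref{sum}) fixes $\langle J\rangle=2L/(N-1)$. What
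remains is the probability $p=\langle Q\rangle$, which carries all of the
nonlinearity. The variables $z_i-Z$ have covariance $\delta_{ij}-1/N$. Applying
Wick's theorem, with $j$ contractions of weight $-1/N$, we find for $M\le N$
\begin{multline}
\|e_k(z_1-Z,\dots,z_M-Z)\|^2\\
=\binom Mk\sum_j\binom kj\frac{(M-k+1)_j}{(-N)^j},
\label{wick}
\end{multline}
where $(\cdot)_j$ is the rising factorial. When $M-k=N-L$, we call the last sum
$I_k$. It is the mean of $(1-X/N)^k$ with weight $X^{N-L}e^{-X}$ on $X>0$, and
an integration by parts gives
\begin{equation}
NI_{k+1}=(L-1-k)I_k+kI_{k-1},\qquad I_0=1 .
\label{I}
\end{equation}
In particular, $I_0,\dots,I_L$ are positive for $L\ge2$.

By Eq.~(\ref{split}), the $J=3$ component of $\Psi_L$ is
$\tilde e_3\,e_{L-3}(z_4-Z,\dots,z_N-Z)$, and its two factors are independent.
Thus
\[
p=\frac49\binom{N-3}{L-3}I_{L-3}\Big/\binom NLI_L .
\]
Define $y_L=(L-2)I_{L-3}/I_{L-2}$, with $y_2=0$. Equation~(\ref{I}) gives
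$NI_L=(L-1)I_{L-2}$ and $NI_{L-1}=(1+y_L)I_{L-2}$. The first relation yields
\begin{equation}
\tfrac94N(N-1)(N-2)\,p=NL\,y_L .
\label{p}
\end{equation}
Raising $L$ by one replaces $I_k$ by $I_k+(k/N)I_{k-1}$, as is seen from
Eq.~(\ref{wick}). It therefore turns $I_{L-2}$ into $(N+y_L)I_{L-2}/N$ and
$I_{L-1}$ into $(L+y_L)I_{L-2}/N$. Hence
\begin{equation}
y_{L+1}=(L-1)\,\frac{N+y_L}{L+y_L},\qquad y_2=0 .
\label{rec}
\end{equation}

Combining Eqs.~(\ref{first}), (\ref{heff}), (\ref{w}) and (\ref{p}), we arrive
at our main result. For $N\ge3$ and $2\le L\le N$ the yrast state is
nondegenerate at small $a$, and
\begin{align}
E_{L,N}={}&\tfrac32N+L+\tfrac14N(2N-L-2)\,t\nonumber\\
&-A_0N(N-1)(N-2)-A_2N(N-2)L\nonumber\\
&-A_3NL\,y_L+O(a^3).
\label{main}
\end{align}
The formula also holds at $L=0$, where $-6A_0\approx-0.8558\,a^2$ is the
three-body energy of Ref.~\cite{Johnson}. Keeping only $t\approx g$ recovers
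the result of Refs.~\cite{BP,JK}. The first values of the new term are
$y_3=N/2$ and $y_4=6N/(N+6)$. The line thus has a strong odd-even staggering at
small $L$, which no function of $L/N$ can describe.

Equation~(\ref{main}) determines how the first vortex enters. From
Eq.~(\ref{rec}) we have $y_L\ge L-2$ and $y_N>N-2$. The right side of
Eq.~(\ref{rec}) decreases with $y_L$, so $y_{L+1}\le(N+L-2)/2$. It follows that
$y_L\le N-2<y_N$ for all $L<N$. Define $\Omega_c=(E_{N,N}-E_{0,N})/N$, i.e.,
\begin{equation}
\Omega_c=1-\tfrac14Nt-A_2N(N-2)-A_3Ny_N+O(a^3).
\label{omega}
\end{equation}
For $2\le L<N$ we then have
\[
E_{L,N}-E_{0,N}-\Omega_cL=A_3NL(y_N-y_L)+O(a^3)>0 .
\]
For $L=1$ and for each $L>N$ the left side is positive already at order $a$,
because the first-order bound is strict there. Only finitely many sectors need
this comparison: since $E_{L,N}\ge\frac32N+|L|$, those with $L<0$ or $L>5N$ lie
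above $L=0$ whenever $0\le\Omega\le1-Ng/8$. Consequently, for every $N\ge3$ and
small enough $a$, the ground state of $H-\Omega L$ has $L=0$ for
$0\le\Omega<\Omega_c$. It has $L=N$ on an interval of length of order $a$ above
$\Omega_c$. None of the intermediate states is ever the ground state.

We turn to large systems. From here on, the positive constants $c$ and $C$ are
independent of $N$, $L$ and the coupling. We claim that in any normalized
bosonic LLL state $\Phi$ with internal angular momentum $\Lambda$,
\begin{equation}
p\le\tfrac49(\Lambda/N)^{3/2}+C\big(N^{-1}+\epsilon^{1/2}\big).
\label{ineq}
\end{equation}
Here $p=\langle Q\rangle$ and $\epsilon=\langle\mu(m_{12})\rangle$, where
$\mu(m)=m$ for $m\ge4$ and $\mu(m)=0$ otherwise. Since $p\le1$, we may assume
that $N\ge6$ and $\Lambda\le2N$.

The proof uses six atoms. For $n$ bosons, the kernel of
${\cal M}_n=\sum_{i<j}\mu(m_{ij})$ consists of the center-of-mass excitations
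of $\Psi_0,\Psi_2,\dots,\Psi_n$, as shown above. By Eq.~(\ref{sum}),
${\cal M}_n\ge n\Lambda_n/2-n(n-1)$, where $\Lambda_n$ is their internal
angular momentum. Each internal sector is finite-dimensional, so for $n=3$ and
$n=6$
\begin{equation}
{\cal M}_n\ge c(1+\Lambda_n)\quad\text{on }(\ker{\cal M}_n)^\perp .
\label{gap}
\end{equation}
Now consider the projectors $Q^{123}Q^{456}$ and
$\Pi_2^{12}\Pi_2^{34}\Pi_2^{56}$. Each requires six units of internal angular
momentum, so on $\ker{\cal M}_6$ each sees only
$\Psi_6=\prod_{i=1}^6(z_i-Z)$. The two projections of $\Psi_6$ have norms $4/9$
and $2^{-3/2}$. By Eq.~(\ref{gap}), the part of $\Phi$ outside this kernel has
norm at most $C\epsilon^{1/2}$. Therefore
\[
\|Q^{123}Q^{456}\Phi\|\le\tfrac49\,2^{3/2}
\|\Pi_2^{12}\Pi_2^{34}\Pi_2^{56}\Phi\|+C\epsilon^{1/2}.
\]
Applying Eq.~(\ref{sum}) successively to $N$, $N-2$ and $N-4$ atoms bounds the
norm on the right by $[\Lambda/(2N-10)]^{3/2}$. Finally, the average of $Q$
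over all triples has nonnegative variance, and two triples overlap with
probability at most $9/N$. Hence $p^2\le\|Q^{123}Q^{456}\Phi\|^2+9p/N$, and
Eq.~(\ref{ineq}) follows.

In the state $\Psi_L$ we have $\epsilon=0$, so Eqs.~(\ref{p}) and (\ref{ineq})
give $y_L\le\sqrt{NL}+CN/L$. The function $(N+y)/(L+y)$ decreases with $y$ and
equals $\sqrt{N/L}$ at $y=\sqrt{NL}$. Beyond that point its slope is at most
$1/L$ in magnitude. Equation~(\ref{rec}) thus turns the upper bound into a
lower bound, and uniformly for $2\le L\le N$
\begin{equation}
y_L=\sqrt{NL}+O(N/L).
\label{asym}
\end{equation}
For large $N$ the second-order energy is therefore
$-N^3(A_0+A_2l+A_3l^{3/2})$ on the whole interval $0<l\le1$. The expansion in
$l$, which Ref.~\cite{K} carried to order $l^{3/2}$, terminates there. At
$\Omega_c$ the barrier has height $4A_3N^3/27$ and lies at $l=4/9$. As a check,
the second-order parts of $\Omega_c$ and of the slope $\partial E/\partial L$ at
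$l=1$ become
\begin{align*}
-(A_2+A_3)N^2&\approx0.1196\,(Na)^2,\\
-(A_2+\tfrac32A_3)N^2&\approx0.0851\,(Na)^2 .
\end{align*}
These are the two values tabulated for a spherical trap in Ref.~\cite{LF}.

The results are not special to short-range forces. Consider the soft potentials
$v=\lambda\int e^{-\beta r^2}d\nu(\beta)$, where $\lambda>0$ is small and
$\nu\ne0$ is a fixed finite positive measure on $\beta>0$. Their pair energies
$V_m=\lambda\int(1+2\beta)^{-m-3/2}d\nu$ are strictly decreasing and strictly
convex in $m$, so $D_m\ge c\lambda\mu(m)$. Each Gaussian is a positive multiple
of the case $\xi=\beta/(1+2\beta)$. The $A_k$ are thus positive superpositions
of Eq.~(\ref{Ak}), and $A_3>0$. At fixed $N$, ordinary degenerate perturbation
theory gives Eq.~(\ref{main}) with remainder $O(\lambda^3)$. The term
containing $t$ is replaced by $\binom N2t_0-N(t_0-t_2)L/4$, where $t_m$ are the
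two-body shifts through second order. The jump from $L=0$ to $L=N$ follows as
before.

For these potentials we can also control the remainder throughout the domain of
weak interactions. If $\lambda N\le c$ and $2\le L\le N$, then
\begin{equation}
\big|E_{L,N}-\tfrac32N-L-{\cal E}(N,L)\big|
\le C(\lambda^3N^4+\lambda^2N^2),
\label{uniform}
\end{equation}
where $c$ and $C$ depend only on $\nu$, and
\begin{align*}
{\cal E}(N,L)={}&\binom N2V_0-\frac N4(V_0-V_2)L\\
&-A_0N^3-A_2N^2L-A_3(NL)^{3/2}.
\end{align*}
At fixed $l$ the error is smaller than the last term by a factor of order
$\lambda N+1/N$.

To prove Eq.~(\ref{uniform}) we make a Schrieffer-Wolff transformation
\cite{SchW}. Split $V=V_{\rm d}+V_{\rm o}$, where each $v_{ij}$ is divided into
its diagonal and off-diagonal blocks with respect to $P_iP_j$. Let
$S=-\sum_{i<j}(R_{ij}v_{ij}P_iP_j-{\rm h.c.})$, where $R_{ij}$ is the operator
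$R$ for the two atoms. Then $S$ conserves $L$, and $[K,S]=-V_{\rm o}$. Taylor's
formula gives, in operator norm,
\begin{gather*}
e^{-S}(K+V)e^S=K+V_{\rm d}+B+O(\lambda^3N^4),\\
B=[V_{\rm d}+\tfrac12V_{\rm o},S],
\end{gather*}
because a double commutator contains $O(N^4)$ connected terms. The two-body
terms of $B$ add up to $O(\lambda^2N^2)$. Its three-body terms $B_{ijk}$ have
norm $O(\lambda^2)$, and their LLL blocks are the $w_{ijk}$. The trial state
$e^S\Psi_L$, together with Eq.~(\ref{asym}), now gives the upper bound.

For the lower bound, note that $\langle1-P_1\rangle\le\langle K\rangle/N$ in
any bosonic state. Replacing every $B_{ijk}$ by its LLL block therefore costs
at most
\[
C\lambda^2N^3(\langle K\rangle/N)^{1/2}
\le\tfrac12\langle K\rangle+C\lambda^4N^5 .
\]
Since $v\ge0$, we may also keep only the LLL block of each term of $V_{\rm d}$.
What is left is $K/2$ plus an interaction among the atoms in the LLL. This
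operator conserves their number $N'$, their internal angular momentum $\Lambda$
and the value $\kappa$ of $K$. These obey $N-N'\le\kappa$ and
$\Lambda\le L+\kappa/2$, the latter because an atom has angular momentum at
least $-h/2$.

In such a sector the last term of Eq.~(\ref{first}) is at least
$c\lambda N'^2\epsilon$. The error made by using Eq.~(\ref{w}) also for $J\ge4$
is at most $C\lambda^2N'^3\epsilon$, by Eq.~(\ref{gap}) with $n=3$. We bound
$p$ by Eq.~(\ref{ineq}) and by $p\le1$. Accordingly, we replace
$(N'\Lambda)^{3/2}$ in ${\cal E}(N',\Lambda)$ by its minimum with $9N'^3/4$,
which does not affect ${\cal E}(N,L)$. For small $\lambda N$,
\[
c\lambda N'^2\epsilon-C\lambda^2N'^3(\epsilon+\epsilon^{1/2})
\ge-C\lambda^3N^4 .
\]
The interaction energy is therefore at least
${\cal E}(N',\Lambda)-C(\lambda^3N^4+\lambda^2N^2+\lambda^2N\kappa)$. The
function ${\cal E}$ decreases with $\Lambda$ at a rate of at most $C\lambda N$.
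At $\Lambda=L$ its rate of change with $N'$ obeys the same bound. Hence
${\cal E}(N',\Lambda)\ge{\cal E}(N,L)-C\lambda N\kappa$. For small $\lambda N$
the remaining energy $\kappa/2$ outweighs all losses proportional to $\kappa$,
which completes the proof.

We have used the fact that three atoms in a yrast state can occupy only three
internal states to reduce the second-order energy to a single rational
recursion. For short-range potentials our error bound holds at fixed $N$, and
we have not extended Eq.~(\ref{uniform}) to them. For both classes of
potentials, the coupling below which the direct jump is proved may depend on
$N$. The method does not give the yrast energy for $L>N$, where pairs with
$m\ge4$ are unavoidable.

\end{document}
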